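\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\MSF}{\operatorname{MSF}}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\twin}{\operatorname{twin}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Batch-Parallel Minimum Spanning Forests with Worst-Case Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
The dynamic minimum spanning forest problem asks for the lightest spanning forest of a graph whose edges are being inserted and deleted. It includes dynamic connectivity as a special case. The known parallel solution with polylogarithmic work per update is amortized: on $n$ vertices, a batch of $k$ updates takes $O(k\log^6 n)$ expected amortized work and $O(\log^4 n)$ depth. We give a Monte Carlo data structure that, with high probability, handles \emph{every} batch in $O(k\log^5 n\log\log n)$ work and $O(\log n\log 2k)$ depth. A variant handles every batch, of any size, in $O(\log n)$ depth with the same work amortized. General graphs can thus be updated in the depth that batch-parallel Euler tour trees achieve for forests.

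Both results rest on a structure that we call a reserve. It sets aside three quarters of any given set of non-forest edges, and hands each of them back before deletions can bring it into the forest. Each deletion causes only $O(\log^2 n)$ edges to be handed back. A reserve is built in $O(\log n)$ depth from an Euler tour and short random walks, without expander decomposition or expander pruning.
\end{abstract}

\section{Introduction}

In the dynamic minimum spanning forest (MSF) problem, a weighted graph undergoes edge insertions and deletions, and we must report how its minimum spanning forest changes. Since the forest has the same components as the graph, it also answers connectivity queries. The hard case is the deletion of a forest edge, after which we must find the lightest edge that reconnects the two sides.

In the batch-parallel version, updates arrive many at a time. The aim is work nearly proportional to the size of the batch, together with small depth. When the graph is itself a forest, the Euler tour trees of Tseng, Dhulipala, and Blelloch~\cite{TDB} handle $k$ updates in $O(k\log(1+n/k))$ expected work and $O(\log n)$ depth, with no amortization. Their paper closes by asking about general graphs. The batch algorithms found since, for connectivity~\cite{AABD} and for MSF~\cite{TDS}, parallelize the algorithms of Holm et al.~\cite{HDT} and give up both properties. Their work is amortized, so one deletion may trigger a search through most of the graph, and their depths are $O(\log^3 n)$ and $O(\log^4 n)$. Even sequentially, a polylogarithmic worst-case bound for MSF was obtained only very recently~\cite{MPY}.

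We show that each of the two properties can be recovered on general weighted graphs. The bounds below hold with high probability (w.h.p.),\footnote{That is, with probability at least $1-n^{-c}$ for any constant $c$ fixed in advance. This probability covers the answers and the costs of an entire update sequence of polynomial length.} even if updates are chosen after seeing earlier answers. The paper makes three contributions.

\smallskip\noindent\textbf{A parallel structure for setting edges aside.}
Given $m$ non-forest edges, a reserve takes charge of at least $3m/4$ of them in $O(m\log n\log\log n)$ work and $O(\log n)$ depth. It then releases $O(\log^2 n)$ edges per deletion, and no edge that it still holds can belong to the MSF (Theorem~\ref{thm:reserve}).

\smallskip\noindent\textbf{Batch-parallel MSF without amortization.}
Every batch of $k$ updates takes $O(k\log^5 n\log\log n)$ work and $O(\log n\log 2k)$ depth (Theorem~\ref{thm:main}). As far as we know, no earlier MSF algorithm has polylogarithmic worst-case work per update and polylogarithmic depth for all batch sizes. Both bounds are also smaller than those of the amortized algorithm of~\cite{TDS}.

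\smallskip\noindent\textbf{Logarithmic depth for all batch sizes.}
If work may be averaged over $O(\log n\log\log n)$ consecutive batches, every batch takes $O(\log n)$ depth (Theorem~\ref{thm:depth}). This appears to be new even for connectivity. A single batch can insert a whole graph, so a smaller depth would improve the static algorithms too.

\section{Related Work}

\subsection{Sequential Dynamic Forests}
Holm et al.~\cite{HDT} maintain connectivity in $O(\log^2 n)$ and an MSF in $O(\log^4 n)$ amortized time. The second bound was later improved by a factor of $\log\log n$~\cite{HRW}. In the worst case, Kapron et al.~\cite{KKM} achieve polylogarithmic time for connectivity using sketches, and Nanongkai et al.~\cite{NSW} achieve $n^{o(1)}$ time for MSF.

The closest work to ours is that of Meierhans and Probst Gutenberg~\cite{MP} on connectivity and of Meierhans, Probst Gutenberg, and Yeh~\cite{MPY} on MSF. Both are sequential and obtain polylogarithmic worst-case time from expander decomposition and pruning. We take our overall plan from them. It is to keep levels of geometrically decreasing size, set aside a constant fraction of the edges at each level, and treat an edge that comes back as a new insertion. It is also observed in~\cite{MP} that an edge may be set aside until a deletion hits its path in a low-congestion embedding, but that no near-linear time construction of a suitable embedding is known. Our reserves use sampled random walks in place of these paths.

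\subsection{Parallel Dynamic Forests}
Besides Euler tour trees, rake-compress (RC) trees support batches of links and cuts~\cite{AABDW,AB}. Anderson et al.~\cite{ABT} use them to maintain an MSF under batches of insertions.

With deletions, Acar et al.~\cite{AABD} maintain connectivity in $O(\log^2 n)$ expected amortized work per update, less for large batches, and $O(\log^3 n)$ depth. Tseng, Dhulipala, and Shun~\cite{TDS} maintain an MSF in $O(\log^6 n)$ expected amortized work per update and $O(\log^4 n)$ depth.

For a single update in the worst case, Kopelowitz et al.~\cite{KPR} maintain an MSF deterministically in $O(\sqrt n\log n)$ work and $O(\log n)$ depth. De Man et al.~\cite{DJ} use sketches to maintain connectivity in $O(\log^4 n)$ work and $O(\log^2 n)$ depth. Sketches also handle batches of connectivity updates in the massively parallel model~\cite{DDK}. They return some edge across a cut, which need not be the lightest.

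\subsection{Random Walks}
The growth of entropy bounds the distance between random walks started at adjacent vertices. This inequality comes from the study of harmonic functions~\cite{EK,BDKY}, and a similar potential is used for the cut-matching game~\cite{KKOV}. We apply it to a directed walk that moves toward lighter edges. We compare distributions by random projection, as in~\cite{KRV}, using Indyk's Cauchy sketch~\cite{Indyk}.

\section{Preliminaries}

We measure work and depth on the MT-RAM, the fork-join model used in~\cite{TDB}. A computation is \defn{flat} if, like a PRAM algorithm, it is a sequence of \defn{steps}, each a parallel loop with constant work per iteration. A flat computation can be suspended after any amount of work and resumed later. Appendix~\ref{app:model} has the details.

The graph has $n$ vertices, starts with no edges, and receives at most $N$ updates, where $n\le N\le n^{O(1)}$. Each insertion creates a new edge, which is named by its serial number. Ties between weights are broken by name, so $\MSF(G)$ is unique. One update adds at most one edge to the MSF and removes at most one. Each MSF edge is the lightest edge across the cut that it defines in the forest, and hence
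\begin{equation}\label{eq:mono}
\text{if } H\subseteq G \text{ and } f\in H\cap\MSF(G), \text{ then } f\in\MSF(H).
\end{equation}

\myparagraph{Parallel Primitives}
Sorting~\cite{Cole}, prefix sums, connected components, and MSF~\cite{CHL} have deterministic flat algorithms with $O(\ell\log\ell)$ work and $O(\log\ell)$ steps on inputs of size $\ell$. We store sets as arrays and operate on them by sorting.

\myparagraph{Dynamic Trees}
The \defn{Euler tour} of a tree is a closed walk that contains each edge once in each direction and a loop $(v,v)$ at each vertex $v$. To \defn{locate} an element of a tour is to return a name for the tour and the position of the element, counted from a fixed element of that tour. The next two lemmas follow from~\cite{TDB} and from~\cite{AB,ABT}, as explained in Appendix~\ref{app:trees}.

\begin{lemma}\label{lem:tour}
A forest can be maintained under batches of $k$ links and cuts in $O(k\log^2 n)$ work and $O(\log n)$ depth w.h.p., together with $O(\log n)$ snapshots of earlier states. A snapshot can be taken or dropped in constant time. In the current forest or in any snapshot, we can test whether an edge is present, and locate an element, in $O(\log n)$ time w.h.p.\ without writing to the structure.
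\end{lemma}

\begin{lemma}\label{lem:repair}
A weighted forest $F$ can be maintained under batches of $k$ links and cuts in $O(k\log n)$ work and $O(\log n\log\log 4k)$ depth. Given edge sets $D$ and $C$ of total size $\ell$, a procedure $\textsc{Repair}(D,C)$ returns the symmetric difference of $F$ and $\MSF((F\cup C)\setminus D)$ in $O(\ell\log n)$ work and $O(\log n)$ depth, leaving $F$ unchanged.
\end{lemma}

\section{Reserves and Descending Walks}\label{sec:reserve}

We give the interface of a reserve, then study the random walk on which it is based, and then give its algorithms.

\subsection{Reserve Interface}

Fix a graph $G$ and a snapshot of $F=\MSF(G)$. A reserve has two operations.
\begin{itemize}
\item $\textsc{Build}(X)$ takes a set $X$ of edges of $G$ outside $F$. It \defn{rejects} some of them and \defn{holds} the others.
\item $\textsc{Feed}(D)$ tells the reserve that the edges in $D$ have been deleted. It \defn{releases} some held edges, which are then no longer held.
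\end{itemize}
The reserve must release an edge no later than the call whose deletions bring it into the MSF of what remains of $G$. By~\eqref{eq:mono}, insertions cannot bring an existing edge into the MSF, so the reserve is not told about them.

\subsection{Descending Walks}

Let $m=|X|$. We use the parameters
\[
T=\lceil 25600\ln(2N)\rceil,\qquad \kappa=128\,T,\qquad Q=\Theta(\log n),
\]
where $Q$ is a multiple of $16$ with a sufficiently large hidden constant.

\myparagraph{Blocks}
Each edge of $X$ has two \defn{ends}, one at each endpoint. We write $\twin(x)$ for the end opposite to $x$. Place each end at the loop of its vertex in the Euler tours of $F$, and sort the ends on each tour by position. If a tour has fewer than $2\kappa$ ends, they form one \defn{block}. Otherwise, divide them into consecutive blocks with sizes in $[\kappa,2\kappa)$.

The \defn{span} of a block is the part of the tour from its first end to its last. It is a walk in $F$ that visits the vertices of all ends in the block. Two spans can share only a loop.

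Given a set $D$ of deleted edges, a block is \defn{dead} if $D$ contains an edge of its span or an edge of $X$ with an end in the block. Each deleted edge kills at most two blocks.

An edge of $X$ is \defn{local} if both its ends are in one block. Let $W$ be the set of ends of nonlocal edges. Both ends of an edge lie on the same tour. A block that meets $W$ is therefore not alone on its tour and has at least $\kappa$ ends, so at most $2m/\kappa$ blocks meet $W$.

\myparagraph{The walk}
Order the ends of $W$ in each block by the weights of their edges, which are distinct. Let $\pred(x)$ be the next lighter end in the block of $x$. If $x$ is the lightest, let $\pred(x)$ be the heaviest. Thus $\pred$ is a permutation of $W$.

One move of the \defn{descending walk} goes from $x$ to $\pred(x)$ or to $\twin(\pred(x))$, each with probability $1/2$. Its transition matrix is the average of two permutation matrices, so it is doubly stochastic. A move out of the lightest end of a block is a \defn{wrap}.

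Let $p_x^t$ be the distribution of the walk after $t$ moves from $x$, and let $w(x)$ be the probability of a wrap in the first $T$ moves. For a nonlocal edge $f$ with ends $x$ and $y$, put
\[
d_t(f)=\|p_x^t-p_y^t\|_1,\qquad d(f)=d_T(f).
\]
In any graph and for any weights, the walks from the two ends of a typical edge have nearly the same distribution and rarely wrap.

\begin{lemma}\label{lem:entropy}
All but at most $m/4$ nonlocal edges $f$ have $d(f)\le 1/20$ and have $w\le 1/8$ at both ends.
\end{lemma}
\begin{proof}
Let $H$ be entropy in nats. For distributions $p$ and $q$ with average $a$, Pinsker's inequality gives
\[
H(a)-\tfrac12H(p)-\tfrac12H(q)=\tfrac12\mathrm{KL}(p\,\|\,a)+\tfrac12\mathrm{KL}(q\,\|\,a)\ge\tfrac18\|p-q\|_1^2 .
\]
Conditioning on the first move shows that $p_x^{t+1}$ is the average of $p^t_{\pred(x)}$ and $p^t_{\twin(\pred(x))}$. Let $\Phi_t=\sum_{x\in W}H(p_x^t)$. Since $\pred$ and $\twin$ are permutations, summing the inequality over $x$ gives
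\[
\Phi_{t+1}-\Phi_t\ge\tfrac14\sum_f d_t(f)^2 .
\]
We have $\Phi_0=0$ and $\Phi_T\le 2m\ln(2N)$. Applying a transition matrix to two distributions cannot increase their $\ell_1$ distance, so $d_t(f)\ge d(f)$ for $t\le T$. Hence
\[
\sum_f d(f)^2\le \frac{8m\ln(2N)}{T}\le \frac{m}{3200},
\]
and at most $m/8$ edges have $d(f)>1/20$.

Now start one walk at each end of $W$. By double stochasticity, the expected number of walks at any given end and time is $1$. At most $2m/\kappa$ ends are lightest in their block, so $\sum_x w(x)\le 2mT/\kappa=m/64$. Thus at most $m/8$ ends have $w(x)>1/8$.
\end{proof}

Such an edge can enter the MSF only after deletions have hit a constant fraction of its walks.

\begin{lemma}\label{lem:damage}
Suppose that $f\in X$ belongs to $\MSF(G\setminus D)$. If $f$ is local, its block is dead. If $f$ is nonlocal, $d(f)\le1$, and $w\le1/8$ at both ends, then for one of its ends, the walk of $T$ moves from that end visits a dead block with probability at least $1/8$.
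\end{lemma}
\begin{proof}
Call a walk in $G\setminus D$ between the endpoints of $f$ a \emph{bypass} if each of its edges is in $F$ or is lighter than $f$. There is no bypass. Indeed, a bypass would cross the cut that $f$ defines in $\MSF(G\setminus D)$ at some edge $g\ne f$. This edge is heavier than $f$ and is not in $\MSF(G\setminus D)$, so by~\eqref{eq:mono} it is not in $F$ either.

If $f$ is local and its block is not dead, the span contains a bypass. This proves the first claim.

Let $f$ be nonlocal with ends $x$ and $y$. Call a descending walk of $T$ moves \emph{clean} if it has no wrap and visits no dead block. Along a clean walk the weights strictly decrease. Each move follows an intact span and then possibly an edge of $X$, and that edge is not in $D$ because the block is not dead. So a clean walk from $x$ and a clean walk from $y$ that finish at the same end would form a bypass.

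Let $A$ be the set of ends at which clean walks from $x$ can finish. Let $\alpha$ and $\beta$ be the probabilities that the walks from $x$ and $y$ are not clean. Then $p_x^T(A)\ge1-\alpha$ and $p_y^T(A)\le\beta$, so
\[
1-\alpha-\beta\le p_x^T(A)-p_y^T(A)\le d(f)/2\le 1/2 .
\]
Wraps contribute at most $1/4$ to $\alpha+\beta\ge1/2$. The two probabilities of visiting a dead block therefore sum to at least $1/4$.
\end{proof}

The algorithm never has to find two walks that meet. It only needs to know that $d(f)$ is small. The distributions are too large to write down, but they can be compared by a sketch (Appendix~\ref{app:test}).

\begin{lemma}\label{lem:test}
A flat algorithm with $O(m\log n\log\log n)$ work and $O(\log n)$ steps labels each nonlocal edge \emph{near} or \emph{far}. W.h.p., every edge with $d(f)\le1/20$ is near and every edge with $d(f)>1$ is far.
\end{lemma}

\subsection{Algorithms for reserves}

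\myparagraph{Build}
Algorithm~\ref{alg:build} holds the local edges and the near edges that rarely wrap. It also samples $Q$ \defn{trials} of the walk from every end. For each trial $q$, time $t\in\{1,\dots,T\}$, and nonlocal edge $g$, it flips a coin. The coin decides whether the walks of trial $q$ that reach $g$ through $\pred$ in move $t$ go on to the twin end. Both ends of $g$ use the same coin, so move $t$ of trial $q$ is a permutation $\psi_{q,t}$ of $W$. It can be evaluated or inverted in constant time.

The \defn{trail} of $x$ in trial $q$ is the sequence $x_0=x$, $x_t=\psi_{q,t}(x_{t-1})$ for $t\le T$. It is distributed as the descending walk. In each trial, exactly one trail is at any given end at any given time.

\begin{algorithm}[ht]
\caption{Builds a reserve on the non-forest edges $X$.}\label{alg:build}
\small
\begin{algorithmic}[1]
\Procedure{Build}{$X$}
\State locate and sort the ends; form the blocks and record their spans
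\State sort $W$ by block and weight to obtain $\pred$ and its inverse
\State compute $w(x)$ for all $x\in W$, and run the test of Lemma~\ref{lem:test}
\For{each nonlocal edge $f$} \textbf{in parallel}
\State flip the $QT$ coins of $f$, and clear its $Q$ flags
\State draw a threshold $\theta_f$ uniformly from $\{1,\dots,Q/16\}$
\State reject $f$ if it is far or has $w>1/8$ at either end
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

\myparagraph{Feed}
Flag $q$ of an edge is set once either of its two trails in trial $q$ visits a dead block. Algorithm~\ref{alg:feed} finds the affected trails by running them backward from the newly dead blocks. An edge $f$ is released when $\theta_f$ of its flags are set. The thresholds are random because, with a common threshold, earlier deletions could leave many edges one flag short of release.

\begin{algorithm}[ht]
\caption{Reports a batch of deletions to a reserve.}\label{alg:feed}
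\small
\begin{algorithmic}[1]
\Procedure{Feed}{$D$}
\State find the blocks newly killed by $D$, mark them dead, and release their local edges
\For{each $z\in W$ in these blocks, $q\in\{1,\dots,Q\}$, $t\in\{0,\dots,T\}$} \textbf{in parallel}
\State $x=\psi_{q,1}^{-1}\circ\dots\circ\psi_{q,t}^{-1}(z)$
\State set flag $q$ of the edge of $x$
\EndFor
\State release each held edge $f$ whose number of flags has risen from below $\theta_f$ to at least $\theta_f$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:reserve}
Fix $G$, its snapshot, $X$, and polynomially many edge sets $D_1,D_2,\dots$, all independently of the coins of the reserve. Call $\textsc{Build}(X)$ and then $\textsc{Feed}(D_1),\textsc{Feed}(D_2),\dots$. W.h.p.:
\begin{enumerate}
\item[(a)] At most $|X|/4$ edges are rejected.
\item[(b)] After $\textsc{Feed}(D_i)$, no held edge is in $\MSF(G\setminus(D_1\cup\dots\cup D_i))$.
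\item[(c)] $\textsc{Feed}(D_i)$ releases $O(|D_i|\log^2n)$ edges.
\item[(d)] $\textsc{Build}$ takes $O(|X|\log n\log\log n)$ work and $\textsc{Feed}(D_i)$ takes $O(|D_i|\log^4n)$ work. Both are flat and take $O(\log n)$ steps.
\end{enumerate}
\end{theorem}
\begin{proof}
(Proof sketch) Part (a) comes from Lemma~\ref{lem:entropy}. For (b), Lemma~\ref{lem:damage} shows that an edge of the new MSF has at least $Q/8$ flags in expectation, twice the largest threshold. For (c), a deletion sets $O(\kappa TQ)$ flags, and each causes a release with probability $O(1/Q)$. Appendix~\ref{app:reserve} gives the full proof.
\end{proof}

\section{Batch-Parallel Minimum Spanning Forests}

We now combine $O(\log n)$ reserves into a fully dynamic structure.

\myparagraph{Batch-Parallel MSF Interface}
\begin{itemize}
\item $\textsc{BatchUpdate}(I,D)$ inserts the new edges $I$ and deletes the existing edges $D$. It returns, in sorted order, the edges that enter and leave the MSF. The size of the batch is $k=|I|+|D|\ge1$.
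\item $\textsc{BatchConnected}$ takes an array of vertex pairs and reports which of them are connected.
\end{itemize}

\subsection{Description}

We store the current MSF $F$ in the structures of Lemmas~\ref{lem:tour} and~\ref{lem:repair}. A connectivity query locates two loops and compares their tours. Non-forest edges are kept in reserves. Small reserves are replaced often and large ones rarely, and each construction is spread over many updates, in the manner of Overmars and van Leeuwen~\cite{OvL}.

\myparagraph{The log}
Number the updates $1,2,\dots$ and call these numbers \defn{ticks}. A batch of size $k$ occupies the ticks in $(\tau,\tau']$, where $\tau'=\tau+k$. We call $\tau$ and $\tau'$ \defn{boundaries}. For a tick $s$, let $G_s$ and $F_s$ be the graph and its MSF at the end of the batch containing $s$.

Each batch writes to a \defn{log} all edges that it inserts, that leave the forest, or that any reserve releases. The entries are spread evenly over the ticks of the batch. We will show that each tick receives at most $\Gamma=\Theta(\log^3n)$ entries.

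\myparagraph{The reserves}
For each \defn{level} $j\ge0$ and each positive multiple $s$ of $2^j$, there is a reserve $R(j,s)$ for the graph $G_s$. Let $s'$ be the largest multiple of $2^{j+1}$ that is at most $s-2^{j+1}$, so that
\begin{equation}\label{eq:parent}
2\cdot2^j\le s-s'\le3\cdot2^j .
\end{equation}
If $s'>0$, the \defn{parent} of $R(j,s)$ is $R(j+1,s')$. Otherwise it has no parent.

To form the input of $R(j,s)$, take the edges rejected by its parent and the edges logged at ticks in $(s',s]$, and keep those that lie in $G_s\setminus F_s$. Collecting the input counts as part of the construction.

\myparagraph{The schedule}
At a boundary $\tau$, the reserve $R(j,s)$ is \defn{active} if $s\le\tau<s+3\cdot2^j$. It is \defn{ready} if it is active and $\tau\ge s+2^j$. Each level has at most three active reserves, and a reserve that is active at no boundary is never created. By~\eqref{eq:parent}, the parent of an active reserve is ready.

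Let $B_j=O(\Gamma2^j\log n\log\log n)$ be a bound on the work of constructing a reserve of level $j$. We say that $R(j,s)$ is \defn{on schedule} at $\tau$ if two conditions hold.
\begin{enumerate}
\item Its construction has finished or has received $\lceil 2B_j(\tau-s)/2^j\rceil$ work.
\item It has been fed exactly those deletions that come after the batch containing $s$ and have tick at most $\min\{\tau,\;2\tau-s-2^j\}$.
\end{enumerate}
The construction ends by tick $s+2^{j-1}$, and nothing is fed until then. The reserve then catches up at double speed. A ready reserve that is on schedule has been fed every deletion since its snapshot.

The \defn{chain} at $\tau$ consists of $R(0,\tau-1)$, its parent, the parent of that reserve, and so on. All of them are ready. The \defn{pending} edges at $\tau$ are those rejected by $R(0,\tau-1)$ and those logged at tick $\tau$. For $\tau\le1$ the chain is empty and only logged edges are pending.

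\myparagraph{Batch Update}
Algorithm~\ref{alg:update} keeps every active reserve on schedule. It computes the new MSF from the old forest and the pending, released, and inserted edges.

\begin{algorithm}[ht]
\caption{Applies a batch that occupies the ticks $(\tau,\tau']$, where $k=\tau'-\tau$.}\label{alg:update}
\small
\begin{algorithmic}[1]
\Procedure{BatchUpdate}{$I,D$}
\State $P=$ the pending edges at $\tau$
\For{each reserve active at $\tau$} \textbf{in parallel}\label{ln:old}
\State continue its construction and feed it, so that it is on schedule at $\tau'$
\EndFor
\State $S=$ the edges released in the loop above
\State call $\textsc{Repair}(D,P\cup S\cup I)$ to find the changes from $F$ to the new forest $F'$\label{ln:repair}
\State log $S\cup I\cup(F\setminus F')$, and drop the reserves that are not active at $\tau'$
\State apply the changes to both representations of the forest
\State create, each with a snapshot, the reserves that are active at $\tau'$ but not at $\tau$
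\State bring the new reserves with $2^{j+1}\ge k$ on schedule, in parallel\label{ln:high}
\State bring the other new reserves on schedule, in decreasing order of level\label{ln:low}
\State \Return the changes
\EndProcedure
\end{algorithmic}
\end{algorithm}

The construction of a reserve begins only after that of its parent has finished. If the parent was active at $\tau$, it is finished by the end of the loop on line~\ref{ln:old}. If both are new, then~\eqref{eq:parent} gives $2^{j+1}\le s-s'<k$, so line~\ref{ln:low} handles the child after the parent.

\begin{lemma}\label{lem:cover}
At a boundary $\tau$, every edge of $G_\tau\setminus F_\tau$ is pending or is held by a reserve in the chain.
\end{lemma}
\begin{proof}
Let $f$ be such an edge and let $b\le\tau$ be the last tick at which it was logged. There is one, since $f$ was logged on insertion. If $b=\tau$, then $f$ is pending, so assume $b<\tau$.

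For every tick $s\in[b,\tau]$ we have $f\in G_s\setminus F_s$. It is in $G_s$ because deleted edges never return. If it were in $F_s$, it would leave the forest in a later batch and be logged after $b$.

Write the chain as $R(0,s_0),R(1,s_1),\dots$, where $\tau-1=s_0>s_1>\cdots$. Let $j$ be largest with $s_j\ge b$. Tick $b$ lies in the part of the log read by $R(j,s_j)$, so $f$ is in its input. If this reserve rejects $f$, then $f$ is in the input of $R(j-1,s_{j-1})$, and so on down the chain. Either $R(0,s_0)$ rejects $f$, which makes it pending, or some $R(i,s_i)$ with $s_i\ge b$ initially holds it. That reserve releases edges only in batches after the one containing $s_i$, and all releases are logged. By the choice of $b$, it still holds $f$.
\end{proof}

\begin{lemma}\label{lem:candidates}
Let $G'=(G_\tau\cup I)\setminus D$, and let $P$ be the pending edges at $\tau$. Feed $D$, in one or several calls, to every reserve in the chain at $\tau$, and let $S$ contain all edges released. If these reserves satisfy Theorem~\ref{thm:reserve}(b), then
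\[
\MSF(G')=\MSF\bigl((F_\tau\cup P\cup S\cup I)\cap G'\bigr).
\]
\end{lemma}
\begin{proof}
It suffices to show that every $f\in\MSF(G')$ lies in $F_\tau\cup P\cup S\cup I$. If $f$ does not, then by Lemma~\ref{lem:cover} some $R(j,s)$ in the chain still holds it. This reserve has been fed the set $D^*$ of all deletions since its snapshot. The graph $G_s\setminus D^*$ contains $f$ and is a subgraph of $G'$. By~\eqref{eq:mono}, $f\in\MSF(G_s\setminus D^*)$, contradicting Theorem~\ref{thm:reserve}(b).
\end{proof}

The sets $P$ and $S$ may contain edges that were deleted earlier. We always discard such edges before calling $\textsc{Repair}$.

\begin{theorem}\label{thm:main}
After $O(n\log n)$ work for initialization, the structure has the following guarantees w.h.p. Every answer is correct. Every batch of $k$ updates takes $O(k\log^5n\log\log n)$ work and $O(\log n\log2k)$ depth. Every batch of $k$ connectivity queries takes $O(k\log n)$ work and $O(\log n)$ depth. The operations may depend on earlier answers.
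\end{theorem}
\begin{proof}
(Proof sketch) Lemma~\ref{lem:candidates} shows that line~\ref{ln:repair} is correct. Each update causes $O(\log^2n)$ releases on each of $O(\log n)$ levels, which accounts for $\Gamma$. A reserve of level $j$ has $O(\Gamma2^j)$ edges and is built over $\Theta(2^j)$ ticks, so each level costs $O(\Gamma\log n\log\log n)$ work per update. Appendix~\ref{app:main} gives the full proof.
\end{proof}

\subsection{Logarithmic Depth}

A large batch rebuilds many levels in sequence, which is why the depth exceeds $O(\log n)$. We can do that work in the background while an older copy of the structure supplies the answers.

\begin{theorem}\label{thm:depth}
There is a structure with the correctness and query guarantees of Theorem~\ref{thm:main} in which, w.h.p., every batch of updates takes $O(\log n)$ depth and the amortized work per update is $O(\log^5n\log\log n)$. The work of each batch is $O(\log^5n\log\log n)$ times the number of updates in the most recent $O(\log n\log\log n)$ batches.
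\end{theorem}
\begin{proof}
Appendix~\ref{app:depth} shows that $\textsc{BatchUpdate}$ can be run as a flat computation with the same work bound and $O(\log^2n\log\log n)$ steps. Group the batches of updates into \emph{phases} of $\Delta=\Theta(\log n\log\log n)$ batches, so that $O(\log n)$ steps per batch complete one such computation in a phase. Let $G^i$ and $F^i$ be the graph and its MSF after phase $i$, both empty for $i\le0$.

We keep two independent copies of the structure, and they exchange roles after each phase. During phase $i$, the \emph{frozen} copy represents $G^{i-2}$. The other copy advances from $G^{i-3}$ to $G^{i-1}$ by one call to $\textsc{BatchUpdate}$ on the net change, at $O(\log n)$ steps per batch.

In the first batch of phase $i$, we feed the deletions of phase $i-1$ to the chain of the frozen copy. Every batch of the phase then feeds its own deletions to that chain. Suppose that $K$ updates have occurred since $G^{i-2}$. There are $O(K\log^3n)$ pending, released, and inserted edges. By Lemma~\ref{lem:candidates}, one call to $\textsc{Repair}$ finds the symmetric difference of the current MSF and $F^{i-2}$, in $O(K\log^4n)$ work and $O(\log n)$ depth.

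To obtain the output, take the symmetric difference of this set and the set found in the previous batch. In the first batch of a phase, the previous set was relative to $F^{i-3}$, so we also take the symmetric difference with all outputs of phase $i-2$.

$\textsc{Feed}$ changes a reserve only by setting flags and dead marks. We record the bits that change and clear them in parallel at the end of the phase, which restores the frozen copy. For each phase, the permanent feeds of a reserve followed by these temporary feeds form a sequence independent of its coins. Theorem~\ref{thm:reserve} applies to each of these polynomially many sequences, and the argument of Appendix~\ref{app:prob} is unchanged.

Each update is processed once by each copy, is fed temporarily in at most two phases at a cost of $O(\log^5n)$, and is counted in $K$ for at most $2\Delta$ batches. Its total cost is $O(\log^5n\log\log n+\Delta\log^4n)=O(\log^5n\log\log n)$, all of it incurred within three phases.

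It remains to support queries. The current forest is $F^{i-2}$ with at most $K$ edges removed and at most $K$ added. After each batch we locate these edges and their endpoints in the frozen tours. The removed edges cut the tours into arcs, possibly empty, and an uncut tour counts as one arc. For each removed directed edge $(u,v)$, join the arc before $(u,v)$ to the arc after $(v,u)$. Between these two elements the tour covers exactly the side of $v$, so the joined arcs form the trees that remain after the removals. Next, join the arcs containing the endpoints of each added edge, and compute components on the $O(K)$ arcs involved. This takes $O(K\log n)$ work and $O(\log n)$ depth. A query locates each of its vertices and finds the arc and its component by binary search. A vertex on an uninvolved tour uses the name of that tour.
\end{proof}

\section{Discussion}

An MSF, and with it connectivity, can be maintained under arbitrary batches with polylogarithmic worst-case work per update and polylogarithmic depth. The search for replacement edges is replaced by a rule that names a few candidates after each deletion. The rule depends only on the snapshot and the deleted edges, so it can be applied to a whole batch at once.

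The results have limits. The work is larger than that of the amortized sequential algorithms. The space is near-linear in the number of updates rather than in the current size of the graph. The constants are large, and we have not implemented the structure. The algorithm is Monte Carlo, assumes that its coins are hidden from whoever chooses the updates, and, unlike the MSF algorithm of~\cite{MPY}, does not detect its failures. We do not know how to combine the work bound of Theorem~\ref{thm:main} with $O(\log n)$ depth for large batches. A deterministic polylogarithmic worst-case bound remains open even sequentially.

\begin{thebibliography}{99}\small
\bibitem{AABD} U. A. Acar, D. Anderson, G. E. Blelloch, and L. Dhulipala. Parallel batch-dynamic graph connectivity. In \emph{SPAA}, 2019.
\bibitem{AABDW} U. A. Acar, D. Anderson, G. E. Blelloch, L. Dhulipala, and S. Westrick. Parallel batch-dynamic trees via change propagation. In \emph{ESA}, 2020.
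\bibitem{AB} D. Anderson and G. E. Blelloch. Deterministic and work-efficient parallel batch-dynamic trees in low span. arXiv:2306.08786, 2023.
\bibitem{ABT} D. Anderson, G. E. Blelloch, and K. Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding window model. In \emph{SPAA}, 2020.
\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, and A. Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.}, 2015.
\bibitem{CHL} K. W. Chong, Y. Han, and T. W. Lam. Concurrent threads and optimal parallel minimum spanning trees algorithm. \emph{J. ACM}, 2001.
\bibitem{Cole} R. Cole. Parallel merge sort. \emph{SIAM J. Comput.}, 1988.
\bibitem{DJ} Q. De Man, Q. Jafri, D. Delayo, E. T. West, M. A. Bender, and D. Tench. Fast and compact sketch-based dynamic connectivity. arXiv:2509.14433, 2025.
\bibitem{DSST} J. R. Driscoll, N. Sarnak, D. D. Sleator, and R. E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 1989.
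\bibitem{DDK} D. Durfee, L. Dhulipala, J. Kulkarni, R. Peng, S. Sawlani, and X. Sun. Parallel batch-dynamic graphs: Algorithms and lower bounds. In \emph{SODA}, 2020.
\bibitem{EK} A. Erschler and A. Karlsson. Homomorphisms to $\mathbb{R}$ constructed from random walks. \emph{Ann. Inst. Fourier}, 2010.
\bibitem{HDT} J. Holm, K. de Lichtenberg, and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM}, 2001.
\bibitem{HRW} J. Holm, E. Rotenberg, and C. Wulff-Nilsen. Faster fully-dynamic minimum spanning forest. In \emph{ESA}, 2015.
\bibitem{Indyk} P. Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 2006.
\bibitem{KKM} B. M. Kapron, V. King, and B. Mountjoy. Dynamic graph connectivity in polylogarithmic worst case time. In \emph{SODA}, 2013.
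\bibitem{KKOV} R. Khandekar, S. Khot, L. Orecchia, and N. K. Vishnoi. On a cut-matching game for the sparsest cut problem. Technical report, UC Berkeley, 2007.
\bibitem{KRV} R. Khandekar, S. Rao, and U. Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM}, 2009.
\bibitem{KPR} T. Kopelowitz, E. Porat, and Y. Rosenmutter. Improved worst-case deterministic parallel dynamic minimum spanning forest. In \emph{SPAA}, 2018.
\bibitem{MP} S. Meierhans and M. Probst Gutenberg. Dynamic connectivity with expected polylogarithmic worst-case update time. arXiv:2510.08297, 2025.
\bibitem{MPY} S. Meierhans, M. Probst Gutenberg, and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.
\bibitem{NSW} D. Nanongkai, T. Saranurak, and C. Wulff-Nilsen. Dynamic minimum spanning forest with subpolynomial worst-case update time. In \emph{FOCS}, 2017.
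\bibitem{OvL} M. H. Overmars and J. van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. \emph{Inf. Process. Lett.}, 1981.
\bibitem{TDB} T. Tseng, L. Dhulipala, and G. Blelloch. Batch-parallel Euler tour trees. In \emph{ALENEX}, 2019. arXiv:1810.10738.
\bibitem{TDS} T. Tseng, L. Dhulipala, and J. Shun. Parallel batch-dynamic minimum spanning forest and the efficiency of dynamic agglomerative graph clustering. In \emph{SPAA}, 2022.
\end{thebibliography}

\appendix

\section{Model}\label{app:model}

On the MT-RAM, threads share a memory and execute RAM instructions and compare-and-swap. A thread may fork any number of children, and it resumes when all of them have ended. Work is the total number of instructions, and depth is the length of the longest chain of dependent instructions. Words have $\Theta(\log n)$ bits. Drawing a random word and comparing two weights take constant time.

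We separate the reads and the writes of a flat computation into different steps. The iterations of a step can then run in any order, so we may suspend the computation partway through a step by saving the loop index. A step, or any part of one, has constant depth.

Any computation with work $U\le n^{O(1)}$ and depth $h$ can be made flat with $O(U\log n)$ work and $O(h\log n)$ steps. Keep the running threads in an array and execute one instruction of each per round. In each round, sort by address to resolve conflicting accesses, sort by parent to count the children that ended, and use prefix sums to make room for new threads.

\section{Algorithm Implementation}

\subsection{Dynamic Trees}\label{app:trees}

\begin{proof}[Proof of Lemma~\ref{lem:tour}]
The structure of~\cite{TDB} stores each tour in a skip list. It performs $k$ links or cuts with $O(k)$ joins and splits, in $O(\log n)$ depth w.h.p. Each join or split, including the update of augmented values, follows a search path, and w.h.p.\ all search paths have length $O(\log n)$. We replace its semisort by a sort, and its dictionary by pointers in an array indexed by edge name. The work is then $O(k\log n)$ w.h.p. We augment the skip lists with sizes. To locate an element, we walk up to the representative of its list while adding sizes.

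For snapshots we use a form of the fat-node method~\cite{DSST}. We keep a second image of the structure. In it, each cell stores its current value, the number of the batch that last changed it, and one spare value for each of the $O(\log n)$ snapshot slots. Taking a snapshot records the current batch number in a slot.

After a batch, we transfer the $O(k\log n)$ changed cells to this image. Before overwriting a cell, we copy its old value to the spare of each slot whose snapshot is no older than the cell's previous change. This takes $O(\log n)$ work and depth per cell. A read in a snapshot returns the current value if the cell has not changed since the snapshot, and the spare value otherwise. The spare was written at the first change after the snapshot and at no later one, so the read is correct. It takes constant time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
We bound degrees in the standard way. Each vertex becomes a path with edges of weight $-\infty$, having one permanent node and one node per incident forest edge. Sorting and pointer jumping turn $k$ links and cuts into $O(k)$ links and cuts on this forest.

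Theorem~1 of~\cite{AB} maintains an RC tree of height $O(\log n)$ for a bounded-degree forest deterministically. A batch of $k$ changes takes $O(k\log(1+n/k))$ work and $O(\log n\log\log 4k)$ depth.

Given $\ell$ marked vertices, the \emph{compressed path tree} of~\cite{ABT} is the union of the forest paths between them, with unmarked vertices of degree two spliced out. It has $O(\ell)$ edges, each labeled with the heaviest edge of the path that it replaces. It is computed by a pass up and a pass down the RC tree, with constant work at each ancestor of a marked vertex. This is $O(\ell\log n)$ work and $O(\log n)$ depth.

For $\textsc{Repair}$, mark the endpoints of $D\cup C$, so that each edge of $D\cap F$ appears unchanged in the compressed path tree. Remove these edges, add $C\setminus(F\cup D)$, and compute a static MSF. Every cycle of $(F\cup C)\setminus D$ uses each replaced path entirely or not at all, and only the heaviest edge of a cycle is excluded from the MSF. So the edges that enter are the selected edges of $C$. The edges that leave are $D\cap F$ and the labels of the unselected compressed edges.
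\end{proof}

\subsection{The Distance Test}\label{app:test}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We first describe one repetition with real numbers. Give each $z\in W$ an independent standard Cauchy value $\xi_z=\pm\cot(\pi U_z/2)$, where $U_z$ is uniform in $(0,1)$ and the sign is random. Start with $a_x=\xi_x$, and apply the simultaneous update
\[
a_x\leftarrow\tfrac12\bigl(a_{\pred(x)}+a_{\twin(\pred(x))}\bigr)
\]
$T$ times. At the end, $a_x=\sum_zp_x^T(z)\xi_z$. By the stability of the Cauchy distribution, if $f$ has ends $x$ and $y$, then $a_x-a_y$ is distributed as $d(f)$ times a standard Cauchy variable.

\myparagraph{Precision}
We compute in floating point, truncating each result with relative error at most $\delta$, where $\delta=\Theta(1/\log^2n)$ is a sufficiently small power of two. With probability at least $0.99$, every $U_z$ is at least $1/(200N)$. We condition on this event for the error bound. Outside it, we clip the initial values to magnitude $O(N)$.

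The position of the leading one of $U_z$ and the next $O(\log\log n)$ bits give an upper estimate of $U_z$ within a factor $1+\delta$. The derivative of $\cot(\pi u/2)$ has magnitude $(\pi/2)/\sin^2(\pi u/2)$, which decreases on $(0,1]$. Also, $\sin(\pi u/2)\ge u$ and $1/\sin(\pi U_z/2)\le1+|\xi_z|$. A table lookup therefore gives an initial value that is a multiple of $\delta$ and is within $O(\delta)(1+|\xi_z|)$ of $\xi_z$.

Each of the $T$ updates multiplies its result by a factor in $[1-\delta,1]$. Expanding over walks, the computed value $\hat a_x$ satisfies
\[
|\hat a_x-a_x|\le O(\delta T)\sum_z p_x^T(z)(1+|\xi_z|).
\]
Since $|\xi_z|\le 2/(\pi U_z)$, the conditional expectation of the sum is $O(\log n)$. By Markov's inequality and the choice of $\delta$, the error in $\hat a_x-\hat a_y$ is at most $1/20$ with conditional probability at least $0.96$. Its unconditional probability is then at least $0.95$.

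\myparagraph{Voting}
A repetition votes near if $|\hat a_x-\hat a_y|\le1/4$. If $d(f)\le1/20$, it does so with probability at least $\frac2\pi\arctan4-0.05>3/4$. If $d(f)>1$, it does so with probability at most $\frac2\pi\cdot\frac3{10}+0.05<1/4$. The majority of $\Theta(\log n)$ independent repetitions is correct for all edges w.h.p.

\myparagraph{Cost}
Every computed number is a multiple of $\delta2^{-T}$ with magnitude $O(N)$, so its sign, exponent, and mantissa fit in $O(\log\log n)$ bits. The values of all repetitions at one end fit in $O(\log\log n)$ chunks of $\frac14\log_2n$ bits. A table with $O(\sqrt n)$ entries, computed at initialization, averages two chunks coordinatewise in constant time. Each of the $T$ updates thus takes $O(1)$ steps and $O(m\log\log n)$ work. Drawing the initial values and counting the votes take $O(\log n)$ steps and $O(m\log n)$ work.
\end{proof}

\section{Reserve correctness and efficiency}\label{app:reserve}

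\begin{proof}[Proof of Theorem~\ref{thm:reserve}]
The test, the trials, and the thresholds use independent coins. Condition on an outcome of the test that satisfies Lemma~\ref{lem:test}.

(a) A rejected edge has $d(f)>1/20$ or has $w>1/8$ at an end. By Lemma~\ref{lem:entropy}, there are at most $m/4$ such edges.

(b) Fix $i$ and an initially held edge $f$ that belongs to $\MSF(G\setminus(D_1\cup\dots\cup D_i))$. The dead blocks do not depend on the coins. If $f$ is local, then its block is dead by Lemma~\ref{lem:damage}, and $f$ has been released. Otherwise $f$ is near, so $d(f)\le1$, and it has $w\le1/8$ at both ends. By the same lemma, each flag of $f$ is set with probability at least $1/8$, independently across trials. By a Chernoff bound, at least $Q/16\ge\theta_f$ flags are set except with probability $e^{-Q/64}$. A union bound over $f$ and $i$ proves (b).

(c) Condition also on the coins of the trials. The numbers $r_f$ and $r'_f$ of flags of $f$ before and after $\textsc{Feed}(D_i)$ are then fixed. The call kills at most $2|D_i|$ blocks, each with fewer than $2\kappa$ ends. Each end lies on one trail per trial and time, so
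\[
\sum_f(r'_f-r_f)\le4\kappa\,Q\,(T+1)\,|D_i| .
\]
The call releases a nonlocal edge $f$ only if $r_f<\theta_f\le r'_f$. These events are independent and have probabilities at most $16(r'_f-r_f)/Q$. Their expected number is at most $M=64\kappa(T+1)|D_i|$. For nonempty $D_i$, the probability that more than $2M$ occur is at most $e^{-M/3}=e^{-\Omega(\log^2n)}$. In addition, the call releases at most $2\kappa|D_i|$ local edges.

(d) In $\textsc{Build}$, locating and sorting take $O(m\log n)$ work and $O(\log n)$ steps. The coins and flags occupy $O(\log n)$ words per edge. To compute $w$, start from $0$ and repeat the following $T$ times: set the value at $x$ to $1$ if $x$ is the lightest end of its block, and otherwise to the average of the previous values at $\pred(x)$ and $\twin(\pred(x))$. The values have $O(\log n)$ bits, so the computation is exact. The test of Lemma~\ref{lem:test} dominates the work.

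In $\textsc{Feed}$, we find the blocks killed by an edge of $F$ by locating its two tour elements in the snapshot and searching the sorted spans. For an edge of $X$ we search the sorted list of names. All other edges are ignored. The loop has $O(|D_i|\kappa QT)=O(|D_i|\log^3n)$ iterations of $O(\log n)$ steps each. We then sort the affected edges and recount the flags of each in $O(Q)$ steps. The total is $O(|D_i|\log^4n)$ work and $O(\log n)$ steps.
\end{proof}

\section{Minimum spanning forest efficiency}\label{app:main}

Here we prove Theorem~\ref{thm:main}. In the first two subsections we assume that the bounds of Lemma~\ref{lem:tour} hold and that every reserve satisfies Theorem~\ref{thm:reserve}. Correctness then follows from Lemmas~\ref{lem:repair} and~\ref{lem:candidates} by induction on the batches, because the loop on line~\ref{ln:old} feeds all of $D$ to every reserve in the chain. Initialization builds the lookup tables and the structures for an empty forest, and a query consists of two locate operations.

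\subsection{Work}

There are $O(\log n)$ levels, since $2^j\le s\le N$. In a batch of size $k$, the quantity $\min\{\tau,2\tau-s-2^j\}$ grows by at most $2k$. Each of the $O(\log n)$ reserves active at $\tau$ is therefore fed at most $2k$ deletions, and new reserves are fed none. Feeding takes $O(k\log^5n)$ work and gives $|S|=O(k\log^3n)$. Since $|I|\le k$ and $|F\setminus F'|\le k$, the batch logs at most $\Gamma k$ edges for a suitable $\Gamma=\Theta(\log^3n)$. This choice of $\Gamma$ does not depend on the sizes of the reserves.

We claim that a reserve of level $j$ draws its input from at most $6\Gamma2^j$ entries. By induction, its parent rejects at most $6\Gamma2^{j+1}/4=3\Gamma2^j$ edges. By~\eqref{eq:parent}, the log supplies at most $3\Gamma2^j$ more. This proves the claim, and it also shows that $O(\Gamma)$ edges are pending.

We give the log $\Gamma$ slots per tick, so the entries that a reserve needs are contiguous. We remove duplicates by sorting. We test membership in $G_s$ using the recorded batches of insertion and deletion, and membership in $F_s$ using the snapshot. The whole construction is thus flat, with $O(\log n)$ steps and work at most $B_j=O(\Gamma2^j\log n\log\log n)$.

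A batch gives the construction of a reserve at most $\lceil2B_jk/2^j\rceil=O(k\Gamma\log n\log\log n)$ work. This includes new reserves, for which $\tau'-s<k$. At most six reserves per level take part, for a total of $O(k\log^5n\log\log n)$. The call to $\textsc{Repair}$, the logging, and the updates to the forest take $O(k\Gamma\log n)=O(k\log^4n)$ work.

\subsection{Depth}\label{app:depth}

Any part of a construction, and any call to $\textsc{Feed}$, has depth $O(\log n)$. So the loop on line~\ref{ln:old} and line~\ref{ln:high} have depth $O(\log n)$. Line~\ref{ln:low} handles $O(\log2k)$ levels in sequence and has depth $O(\log n\log2k)$. Everything else has depth $O(\log n\log\log4k)$ by Lemmas~\ref{lem:tour} and~\ref{lem:repair}.

For the flat version used in Theorem~\ref{thm:depth}, run the $O(\log n)$ operations on reserves one after another. They are already flat and take $O(\log^2n)$ steps in total. The rest has $O(k\log^4n)$ work and $O(\log n\log\log n)$ depth. By Appendix~\ref{app:model}, it becomes flat with $O(k\log^5n)$ work and $O(\log^2n\log\log n)$ steps.

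\subsection{Probability}\label{app:prob}

First fix the sequence of operations. Consider an idealized run in which $F'$ is always the true MSF and no size or work budget is enforced. Its tours do not depend on the heights in the skip lists, so the bounds of Lemma~\ref{lem:tour} hold throughout w.h.p. The input and snapshot of a reserve are determined before any of its coins are flipped, and the sets fed to it depend only on the updates. Theorem~\ref{thm:reserve} therefore applies to each of the at most $2N$ reserves. By a union bound, all of its conclusions hold w.h.p. In that event, the analysis above shows by induction that the real run coincides with the idealized one.

Now let an adversary choose each operation from the earlier answers, and fix its own random choices. Every operation has exactly one correct answer, so the sequence that the adversary produces when given correct answers is fixed. W.h.p.\ the structure is correct and meets its cost bounds on that sequence. In that event, this is the sequence that the adversary actually produces. \qed

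\end{document}
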